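\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{nothing}[theorem]{}

\newenvironment{proof}{\noindent{\bf Proof}\ }{\hfill$\square$\bigskip}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\eps}{\varepsilon}

\title{A counterexample to Spiga's conjecture on permutation characters and an application to number fields\footnote{{\bf MR Subject Classification:} 20B15, 20C15, 20G40, 11R32. {\bf Keywords:} primitive group, derangement, permutation character, orthogonal group, spinor norm, Kronecker equivalence}}
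\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\sloppy
\maketitle

\begin{abstract}
\noindent
Spiga conjectured in 2006 that if two primitive actions of a finite group have the same derangements, then one of the two permutation characters is contained in the other. We disprove this conjecture. For $n$ odd and a prime $p\equiv\pm1\pmod 8$, the simple group $\Omega_n(p)$ has two orbits of equal length on the orthonormal frames of its natural module. We determine exactly when the two actions have the same character and when they have the same derangements. The answer depends on $p$ modulo $16$ and on the base-$p$ digits of $n$. It yields infinitely many counterexamples, starting with $\Omega_{15}(7)$, and shows that the numbers of fixed points of an element in the two actions can differ by an arbitrarily large factor. As an application, we obtain Kronecker equivalent number fields of equal degree, with no proper subfield other than $\QQ$, whose zeta functions are different.
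\end{abstract}

\section*{Introduction}

The {\em permutation character} $\pi$ of a finite group $G$ acting on a finite set records the number of fixed points of each element of $G$. Its zeros are the {\em derangements} of the action; see \cite{Ha} for a recent survey. Both invariants have an arithmetic meaning. If $G$ is a Galois group over $\QQ$ and $K$ is the fixed field of a point stabilizer in a transitive action, then knowing $\pi$ amounts to knowing the zeta function of $K$, cf.~\cite{Pe}. Knowing the derangements amounts to knowing, up to a finite set, which primes have a divisor of degree one in $K$. Fields that share the first invariant are called {\em arithmetically equivalent}, and fields that share the second are called {\em Kronecker equivalent}, cf.~\cite{Je} and \cite{Kl}.

\medskip
In general the derangements are far from determining the character. For primitive actions one expects more rigidity, since the point stabilizers are then maximal subgroups. In \cite[Section~3]{Sp}, Spiga formulated this expectation as follows.

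\begin{quote}
{\bf Conjecture.} {\em Let $\pi$ and $\rho$ be the permutation characters of two primitive actions of a finite group. If the two actions have the same derangements and $\pi\neq\rho$, then $\pi-\rho$ or $\rho-\pi$ is a character.}
\end{quote}

\noindent
He showed in the same paper that a minimal counterexample must be almost simple. His later work on groups with alternating or sporadic socle gave further evidence, and left the groups of Lie type as the case to be decided. An older question of Wielandt, whether primitivity can be read off from the permutation character, was answered in the negative by Guralnick and Saxl, cf.~\cite{GS}. That question concerns actions with equal characters, and so its answer does not bear on the conjecture.

\medskip
In this paper we show that the conjecture is false. Let $p\equiv\pm1\pmod 8$ be a prime and let $n$ be odd. The group $\Omega_n(p)$ has two orbits $X^+$ and $X^-$ on the orthonormal frames of $\FF_p^n$. They have the same length, and both actions are primitive for $n\ge13$. We compare their characters $\pi^+$ and $\pi^-$ on every conjugacy class in Theorem~\ref{thm values}, and in Theorem~\ref{thm trichotomy} we decide for all $n$ and $p$ whether the characters, or the derangements, coincide. The derangements coincide while the characters do not precisely when $p\equiv\pm7\pmod{16}$ and the base-$p$ expansion of $n$ has largest digit $2$ and last digit different from $2$. Since $\pi^+-\pi^-$ has degree zero, each such pair $(n,p)$ gives a counterexample, see Corollary~\ref{cor main}. The first one is $\Omega_{15}(7)$. There the two characters agree on all but two classes, on which they take the values $7^5$ and $7^6$ in opposite orders.

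\medskip
The examples rest on one observation. The stabilizer of a frame is a group of signed permutations. Two cycles of length $p^i$ with opposite signs are conjugate, in the full orthogonal group, to one positive cycle of length $2p^i$. If $p\equiv\pm7\pmod{16}$, the conjugating isometry has non-trivial spinor norm, so a single element fixes frames in both orbits. The two cycle types have centralizers of different orders in the frame stabilizer, so the element fixes different numbers of frames in the two orbits. The condition on the digits of $n$ ensures that this exchange of cycles is available for {\em every} element on which $\pi^+$ and $\pi^-$ could differ. The proof uses no machine computation. Apart from basic properties of the spinor norm, the only result quoted for it is the maximality of the frame stabilizer, taken from \cite{KL}.

\medskip
Section~\ref{sec frames} introduces the two actions and reduces the comparison of their characters to a question about centralizers. This question is answered in Section~\ref{sec centralizers}. The main results are proved in Section~\ref{sec fixed points}, and Section~\ref{sec fields} contains the application to number fields.

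\section{Frames and the spinor norm}\label{sec frames}

Throughout the paper, $p$ is a prime with $p\equiv\pm1\pmod 8$, we write $F:=\FF_p$, and $\sqrt2$ is a fixed square root of $2$ in $F$. In particular $p\ge7$. Moreover, $n\ge5$ is an odd integer, and $V:=F^n$ carries the symmetric bilinear form for which the standard basis $e_1,\ldots,e_n$ is orthonormal.

\begin{nothing}\label{noth spinor}
{\sl The spinor sign.}\quad
Let $U$ be a finite-dimensional $F$-space with a non-degenerate symmetric bilinear form. The orthogonal group $\Or(U)$ is generated by the reflections $r_v$ in non-isotropic vectors $v$. Composing the spinor norm with the Legendre symbol gives a homomorphism
\begin{equation*}
  \theta\colon\Or(U)\to\{\pm1\}\,,\qquad \theta(r_v)=\Bigl(\frac{(v,v)}{p}\Bigr)\,.
\end{equation*}
It is multiplicative on orthogonal sums of isometries. We will use three further facts.

\smallskip
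(a) If $\dim U\ge2$, then $U$ contains a vector $v$ such that $(v,v)$ is a non-square. Thus $\theta(r_v)=-1$.

\smallskip
(b) If $P$ is a space with an orthonormal basis and $y\in\Or(U)$, then $\theta(1_P\otimes y)=\theta(y)^{\dim P}$. Indeed, $1_P\otimes y$ is an orthogonal sum of $\dim P$ copies of $y$.

\smallskip
(c) If $y\in\Or(U)$ and $1+y$ is invertible, then the spinor norm of $y$ is $\det\bigl((1+y)/2\bigr)$ modulo squares, by a formula of Zassenhaus \cite{Za}. As $2$ is a square in $F$, it follows that $\theta(y)=1$ if and only if $\det(1+y)$ is a square.

\smallskip
We set $O:=\Or(V)$ and $G:=\Omega_n(p)=\SO(V)\cap\ker\theta$. The group $G$ is simple.
\end{nothing}

\begin{nothing}\label{noth signed}
{\sl Signed permutations.}\quad
Let $W\le O$ be the group of signed permutation matrices, of order $2^nn!$. It is generated by the reflections in the vectors $e_a$ and $e_a-e_b$. Since $1$ and $2$ are squares, we have $\theta(W)=1$. In particular $\theta(-1)=1$, and since $n$ is odd,
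\begin{equation*}
  O':=\ker(\theta\colon O\to\{\pm1\})=G\times\{\pm1\}\,.
\end{equation*}

A signed permutation is a {\em cycle of type} $(m,\epsilon)$, where $\epsilon=\pm1$, if it permutes $m$ coordinate lines transitively and its $m$-th power acts as $\epsilon$ on their span. Every element of $W$ is an orthogonal sum of cycles, and two elements are conjugate in $W$ if and only if they have the same cycle types, counted with multiplicity, cf.~\cite{Ca}. If the cycles of $w\in W$ have pairwise different types $(m_1,\epsilon_1),\ldots,(m_r,\epsilon_r)$, then $C_W(w)$ preserves each cycle, and induces on the $j$-th one the $2m_j$ maps $\pm w^k$. Hence
\begin{equation}\label{eqn centralizer W}
  |C_W(w)|=\prod_{j=1}^r 2m_j\,.
\end{equation}

For $i\ge0$, let $P_i:=F^{p^i}$ with its standard form, and let $c_i\in\Or(P_i)$ be the cyclic permutation of the standard basis. Its minimal polynomial is $t^{p^i}-1=(t-1)^{p^i}$, so $c_i$ is a single unipotent Jordan block. If $s$ is a cycle of type $(k,\epsilon)$ with $p\nmid k$, then
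\begin{equation}\label{eqn tensor cycle}
  c_i\otimes s \quad\text{is a cycle of type}\quad (p^ik,\epsilon)\,.
\end{equation}
Indeed, it permutes the $p^ik$ coordinate lines transitively, and its $p^ik$-th power is $\epsilon^{p^i}=\epsilon$.
\end{nothing}

\begin{nothing}\label{noth frames}
{\sl Frames.}\quad
A {\em frame} of $V$ is the set of the $n$ lines spanned by the vectors of an orthonormal basis. The group $O$ is transitive on the set of frames, and $W$ is the stabilizer of the standard frame $\calF_0$. Since $\theta(W)=1$, the set of frames is the disjoint union of the two sets
\begin{equation*}
  X^\epsilon:=\{x\calF_0\mid x\in O,\ \theta(x)=\epsilon\}\,,\qquad \epsilon=\pm1\,.
\end{equation*}
They are the orbits of $O'$. For $g\in O'$ we write $\pi^\epsilon(g)$ for the number of frames in $X^\epsilon$ fixed by $g$. The element $-1$ fixes every frame. So $\pi^\epsilon(-g)=\pi^\epsilon(g)$, and the functions $\pi^+$ and $\pi^-$ are determined by their restrictions to $G$, which we denote by the same symbols.
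\end{nothing}

\begin{proposition}\label{prop primitive}
The group $G$ acts faithfully and transitively on $X^+$ and on $X^-$, and
\begin{equation*}
  |X^+|=|X^-|=\frac{|G|}{2^{n-1}\,n!}\,.
\end{equation*}
If $n\ge13$, then both actions are primitive.
\end{proposition}

\begin{proof}
Transitivity follows from $O'=G\times\{\pm1\}$, and faithfulness from the simplicity of $G$. The stabilizer of $\calF_0$ in $G$ is $H:=W\cap\SO(V)$, of order $2^{n-1}n!$. The stabilizer of any other frame is an $O$-conjugate of $H$. In Aschbacher's classification \cite{As}, these are the subgroups of type $\Or_1(p)\wr S_n$ in the class $\mathcal{C}_2$. For odd $n\ge13$ and every odd prime $p$, the subgroups of this type are maximal in $\Omega_n(p)$, by \cite[Main Theorem and Table~3.5.D]{KL}; see also \cite[Proposition~4.2.15]{KL}.
\end{proof}

\begin{definition}
We call an element $g\in O'$ {\em split} if $\theta(C_O(g))=1$, that is, if its $O$-conjugacy class is the union of two $O'$-classes. This property is invariant under conjugation in $O$.
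\end{definition}

\begin{lemma}\label{lem counting}
Let $g\in O'$ and $C:=C_O(g)$.

\smallskip
{\rm (a)} For all $x\in O$ one has $\pi^\epsilon(x^{-1}gx)=\pi^{\epsilon\theta(x)}(g)$.

\smallskip
{\rm (b)} If $g$ is not split, then $\pi^+(g)=\pi^-(g)$.

\smallskip
{\rm (c)} Suppose that $g$ is split. Choose $x_1,\ldots,x_m\in O$ such that the elements $x_j^{-1}gx_j$ represent the different conjugacy classes of $W$ that lie in the $O$-class of $g$. Then
\begin{equation*}
  \pi^\epsilon(g)=\sum_{j\colon\,\theta(x_j)=\epsilon}\frac{|C|}{|C_W(x_j^{-1}gx_j)|}\,.
\end{equation*}
\end{lemma}

\begin{proof}
(a) The element $x$ maps the frames in $X^\epsilon$ fixed by $x^{-1}gx$ bijectively onto the frames in $X^{\epsilon\theta(x)}$ fixed by $g$.

(b) Apply (a) to an element $x\in C$ with $\theta(x)=-1$.

(c) The frame $x\calF_0$ is fixed by $g$ if and only if $x^{-1}gx\in W$. Two such frames $x\calF_0$ and $x'\calF_0$ lie in the same $C$-orbit if and only if $x'\in CxW$, and this holds if and only if $x^{-1}gx$ and $x'^{-1}gx'$ are conjugate in $W$. Hence the frames $x_j\calF_0$ represent the $C$-orbits on the fixed frames. The stabilizer of $x_j\calF_0$ in $C$ is $C\cap x_jWx_j^{-1}$, which is conjugate to $C_W(x_j^{-1}gx_j)$. Finally, as $\theta(C)=1$, the whole $C$-orbit of $x_j\calF_0$ lies in $X^{\theta(x_j)}$.
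\end{proof}

\section{Centralizers of signed permutations}\label{sec centralizers}

In this section we determine the split elements of $W$ and their fusion in $O$. The conjugacy classes and centralizers of the finite orthogonal groups are known in general, by work of Wall \cite{Wa}. For signed permutations a direct argument is short, and we give it in full. We start with the semisimple case.

\begin{lemma}\label{lem semisimple}
Let $s$ be a signed permutation of $U=F^d$ all of whose cycles have length prime to $p$. Suppose that $\theta(C_{\Or(U)}(s))=1$. Then $d\le2$. If $d=2$, then $s$ is either a cycle of type $(2,1)$, or the sum of two cycles of types $(1,1)$ and $(1,-1)$.
\end{lemma}

\begin{proof}
We first show that $s^2=1$. Consider a cycle of $s$, of type $(k,\epsilon)$. We identify its underlying space with the algebra $A:=F[t]/(t^k-\epsilon)$ in such a way that $s$ acts as multiplication by $t$ and $1,t,\ldots,t^{k-1}$ is an orthonormal basis. Let $a\mapsto\bar a$ be the automorphism of $A$ with $\bar t=t^{-1}$. Then $(a,b)$ is the coefficient of $1$ in $a\bar b$. Since $p\nmid k$, the algebra $A$ is a product of fields.

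Assume that $t^2\neq1$ in one of these fields, and let $A_0$ be the sum of this field and its image under the bar map. Then $A_0$ is either a single field on which the bar map is non-trivial, or a product of two fields that are interchanged by it. In both cases the fixed elements of $A_0$ form a field $E$, and $\dim_EA_0=2$. The complementary ideal is orthogonal to $A_0$, so $A_0$ is a non-degenerate $s$-invariant subspace of $U$.

Fix a non-square $\nu\in E$. The map $a\mapsto a\bar a$ is a non-degenerate binary quadratic form on the $E$-space $A_0$. It therefore takes the value $\nu$ at $|E|+1$ or at $|E|-1$ elements, hence at six or more. At most two of them lie on the $E$-line given by $a+\bar a=0$. Thus we can choose $a\in A_0$ with $a\bar a=\nu$ and $a+\bar a\in E^\times$. Multiplication by $\bar a/a$ is an isometry $y$ of $A_0$ that commutes with $s$. The map $1+y$ is multiplication by $(a+\bar a)/a$, so its determinant over $F$ is
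\begin{equation*}
  \det(1+y)=\frac{N_{E/F}(a+\bar a)^2}{N_{E/F}(\nu)}\,.
\end{equation*}
The norm of a non-square of the finite field $E$ is a non-square of $F$. Hence $\theta(y)=-1$ by \ref{noth spinor}(c). Extending $y$ by the identity on $A_0^\perp$ contradicts the hypothesis. This proves $s^2=1$.

Now $U$ is the orthogonal sum of the eigenspaces of $s$ for $1$ and $-1$. A reflection in a vector of either eigenspace commutes with $s$. By \ref{noth spinor}(a), both eigenspaces have dimension at most $1$. So $d\le2$, and if $d=2$ then $s$ has the eigenvalues $1$ and $-1$. The signed permutations of $F^2$ with these eigenvalues are the ones in the statement.
\end{proof}

\begin{nothing}\label{noth elements}
{\sl The elements $w_{\eps,J}$.}\quad
Let $n=\sum_i n_ip^i$, with $0\le n_i<p$, be the base-$p$ expansion of $n$. We say that $n$ is {\em sparse} if $n_i\le2$ for all $i$. In this case we set
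\begin{equation*}
  I_1:=\{i\mid n_i=1\}\quad\text{and}\quad I_2:=\{i\mid n_i=2\}\,.
\end{equation*}
As $n$ and $p$ are odd, $|I_1|$ is odd. We identify $V$ with the orthogonal sum of the spaces $P_i\otimes F^{n_i}$, matching the standard basis of $V$ with the tensor products of the standard bases. Consider the following elements of $\Or(F^2)$:
\begin{equation*}
  \delta:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
  \sigma:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
  h:=\frac{1}{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\end{equation*}
They satisfy $h^2=1$ and $h\delta h=\sigma$. For $\eps=(\eps_i)\in\{\pm1\}^{I_1}$ and $J\subseteq I_2$, let $w_{\eps,J}\in W$ be the element that acts on $P_i\otimes F^{n_i}$ as
\begin{equation*}
  \eps_ic_i\ \text{ if } i\in I_1\,,\qquad
  c_i\otimes\delta\ \text{ if } i\in I_2\smallsetminus J\,,\qquad
  c_i\otimes\sigma\ \text{ if } i\in J\,.
\end{equation*}
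By (\ref{eqn tensor cycle}), its cycle types are $(p^i,\eps_i)$ for $i\in I_1$, both $(p^i,1)$ and $(p^i,-1)$ for $i\in I_2\smallsetminus J$, and $(2p^i,1)$ for $i\in J$. In particular, the elements $w_{\eps,J}$ are pairwise non-conjugate in $W$. We abbreviate $w_\eps:=w_{\eps,\emptyset}$.

Finally, let $x_J\in O$ act as $1\otimes h$ on $P_i\otimes F^2$ for $i\in J$, and as the identity on the other summands. Then
\begin{equation}\label{eqn conjugation}
  x_J^{-1}w_\eps x_J=w_{\eps,J}\,.
\end{equation}
\end{nothing}

For the rest of the paper we set $\eta:=1$ if $p\equiv\pm1\pmod{16}$, and $\eta:=-1$ if $p\equiv\pm7\pmod{16}$.

\begin{lemma}\label{lem eta}
One has $\theta(h)=\eta$. If $n$ is sparse, then $\theta(x_J)=\eta^{|J|}$ for all $J\subseteq I_2$.
\end{lemma}

\begin{proof}
The matrix $h$ is the reflection in the vector $v=e_1-he_1$, and $(v,v)=2-\sqrt2$. Let $\zeta$ be a primitive $16$-th root of unity in an algebraic closure of $F$. Then $\zeta^2+\zeta^{-2}$ is a square root of $2$. After replacing $\zeta$ by $\zeta^3$ if necessary, it equals $-\sqrt2$, and then
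\begin{equation*}
  (\zeta+\zeta^{-1})^2=2-\sqrt2\,.
\end{equation*}
So $\theta(h)=1$ if and only if $\zeta+\zeta^{-1}\in F$. This is equivalent to $\zeta^p\in\{\zeta,\zeta^{-1}\}$, that is, to $p\equiv\pm1\pmod{16}$. The second statement follows from \ref{noth spinor}(b), since $\dim P_i$ is odd.
\end{proof}

\begin{proposition}\label{prop split}
{\rm (a)} If $g\in W$ is split, then $n$ is sparse and $g$ is conjugate in $W$ to one of the elements $w_{\eps,J}$.

\smallskip
{\rm (b)} If $n$ is sparse, then all the elements $w_{\eps,J}$ are split.

\smallskip
{\rm (c)} If $n$ is sparse, then the conjugacy classes of $W$ that lie in the $O$-class of $w_\eps$ are represented by the elements $w_{\eps,J}$, $J\subseteq I_2$.
\end{proposition}

\begin{proof}
(a) Group the cycles of $g$ according to the $p$-part of their length. By (\ref{eqn tensor cycle}), we can write $V$ as an orthogonal sum of spaces $P_i\otimes F^{d_i}$ on which $g$ acts as $c_i\otimes s_i$. Here $s_i$ has one cycle of type $(k,\epsilon)$ for each cycle of $g$ of type $(p^ik,\epsilon)$ with $p\nmid k$. Let $y\in\Or(F^{d_i})$ commute with $s_i$. Then $1\otimes y$, extended by the identity on the other summands, commutes with $g$. Since $g$ is split, \ref{noth spinor}(b) gives $\theta(y)=\theta(y)^{p^i}=1$. So Lemma~\ref{lem semisimple} applies to each $s_i$, and $d_i\le2<p$ for all $i$. Therefore $n=\sum_id_ip^i$ is the base-$p$ expansion of $n$, and $n$ is sparse. By the same lemma, $g$ has the cycle types of some $w_{\eps,J}$.

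\smallskip
(b) By (\ref{eqn conjugation}) it suffices to treat $g:=w_\eps$. The cycles of $g$ decompose $V$ into an orthogonal sum $V_1\perp\cdots\perp V_r$, and $g$ acts on each $V_j$ as $\pm c_i$ for some $i$. Thus each $V_j$ is a single Jordan block with eigenvalue $\pm1$, and no two of these blocks have both the same size and the same eigenvalue. Let $\calE$ be the algebra of linear maps of $V$ that commute with $g$, and let $f_j\in\calE$ be the orthogonal projection onto $V_j$. The $F[g]$-modules $V_j$ are indecomposable and pairwise non-isomorphic, and their endomorphism rings have residue field $F$. Hence $\calE/\rad(\calE)\cong F^r$, with the images of $f_1,\ldots,f_r$ as primitive idempotents.

Taking adjoints, $y\mapsto y^*$, is an anti-automorphism of $\calE$, because $g^*=g^{-1}$. It fixes each $f_j$, and so it induces the identity on $\calE/\rad(\calE)$. If $y\in C_O(g)$, then $y^*y=1$ shows that $y$ is congruent modulo $\rad(\calE)$ to an element $z=\sum_j\pm f_j$. Now $z\in W$, and $z^{-1}y$ is an isometry in the $p$-group $1+\rad(\calE)$. Both have trivial spinor sign, and therefore $\theta(y)=1$.

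\smallskip
(c) The elements $w_{\eps,J}$ lie in the $O$-class of $w_\eps$ by (\ref{eqn conjugation}), and they are pairwise non-conjugate in $W$. Conversely, let $g\in W$ be $O$-conjugate to $w_\eps$. Then $g$ is split by (b). By (a) it is conjugate in $W$ to some $w_{\eps',J}$, and hence in $O$ to $w_{\eps'}$. For $i\in I_1$, the element $w_\eps$ has a unique Jordan block of size $p^i$, and its eigenvalue is $\eps_i$. Comparing Jordan forms gives $\eps'=\eps$.
\end{proof}

\section{Fixed points on the two orbits of frames}\label{sec fixed points}

We keep the notation of Section~\ref{sec centralizers}. The following theorem, together with Lemma~\ref{lem counting}(a), compares $\pi^+$ and $\pi^-$ at every element.

\begin{theorem}\label{thm values}
{\rm (a)} Let $g\in O'$ with $\pi^+(g)\neq\pi^-(g)$. Then $n$ is sparse, and $g$ is conjugate in $O$ to $w_\eps$ for some $\eps\in\{\pm1\}^{I_1}$.

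\smallskip
{\rm (b)} Let $n$ be sparse, let $\eps\in\{\pm1\}^{I_1}$, and set $N_\eps:=[C_O(w_\eps):C_W(w_\eps)]$. Then
\begin{equation}\label{eqn values}
  \pi^\epsilon(w_\eps)=N_\eps\sum_{\substack{J\subseteq I_2\\ \eta^{|J|}=\epsilon}}\ \prod_{i\in J}p^i\qquad(\epsilon=\pm1)\,.
\end{equation}
In particular,
\begin{equation}\label{eqn difference}
  \pi^+(w_\eps)-\pi^-(w_\eps)=N_\eps\prod_{i\in I_2}(1+\eta p^i)\,.
\end{equation}
\end{theorem}

\begin{proof}
(a) The element $g$ fixes a frame, so it is $O$-conjugate to an element of $W$. It is split by Lemma~\ref{lem counting}(b). The claim now follows from Proposition~\ref{prop split}(a) and Equation~(\ref{eqn conjugation}).

\smallskip
(b) By Proposition~\ref{prop split}(b) and (c), we can apply Lemma~\ref{lem counting}(c) to $w_\eps$ and the elements $x_J$, $J\subseteq I_2$. We have $\theta(x_J)=\eta^{|J|}$ by Lemma~\ref{lem eta}. The cycles of $w_{\eps,J}$ have pairwise different types, so (\ref{eqn centralizer W}) applies. An index $i\in I_2$ contributes the factor $(2p^i)^2$ to $|C_W(w_{\eps,J})|$ if $i\notin J$, and the factor $4p^i$ if $i\in J$. Thus
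\begin{equation*}
  \frac{|C_O(w_\eps)|}{|C_W(w_{\eps,J})|}
  =N_\eps\,\frac{|C_W(w_\eps)|}{|C_W(w_{\eps,J})|}=N_\eps\prod_{i\in J}p^i\,.
\end{equation*}
This proves (\ref{eqn values}), and (\ref{eqn difference}) follows by expanding the product.
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{thm trichotomy}
Let $p\equiv\pm1\pmod8$ be a prime, let $n\ge5$ be odd with base-$p$ digits $n_0,n_1,\ldots$, and consider the actions of $G=\Omega_n(p)$ on $X^+$ and $X^-$.

\smallskip
{\rm (a)} Suppose that some digit is at least $3$, or that $p\equiv\pm7\pmod{16}$ and $n_0=2$. Then $\pi^+=\pi^-$.

\smallskip
{\rm (b)} Suppose that $p\equiv\pm7\pmod{16}$, that the largest digit is $2$, and that $n_0\neq2$. Then the two actions have the same derangements, but $\pi^+\neq\pi^-$.

\smallskip
{\rm (c)} In all other cases, the two actions have different sets of derangements.
\end{theorem}

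\begin{proof}
If some digit is at least $3$, then $\pi^+=\pi^-$ by Theorem~\ref{thm values}(a). So assume that $n$ is sparse. By Theorem~\ref{thm values}(a) and Lemma~\ref{lem counting}(a), for every $g\in G$ either $\pi^+(g)=\pi^-(g)$, or
\begin{equation}\label{eqn pairs}
  \{\pi^+(g),\pi^-(g)\}=\{\pi^+(w_\eps),\pi^-(w_\eps)\}\quad\text{for some $\eps$.}
\end{equation}
Conversely, for each $\eps$, one of $w_\eps$ and $-w_\eps$ lies in $G$ and satisfies (\ref{eqn pairs}).

\smallskip
(a) In the remaining case we have $\eta=-1$ and $0\in I_2$. The factor $1+\eta p^0$ in (\ref{eqn difference}) is then zero, and so $\pi^+=\pi^-$.

\smallskip
(b) Here $\eta=-1$, $I_2\neq\emptyset$ and $0\notin I_2$. No factor in (\ref{eqn difference}) is zero, so $\pi^+\neq\pi^-$. The set $I_2$ has subsets of even size and of odd size. Hence (\ref{eqn values}) shows that $\pi^+(w_\eps)$ and $\pi^-(w_\eps)$ are both positive, for every $\eps$. Thus, for every $g\in G$, the numbers $\pi^+(g)$ and $\pi^-(g)$ are equal or both positive. This means that the two actions have the same derangements.

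\smallskip
(c) Here $\eta=1$ or $I_2=\emptyset$. Then (\ref{eqn values}) gives $\pi^-(w_\eps)=0<\pi^+(w_\eps)$.
\end{proof}

\begin{corollary}\label{cor main}
Spiga's conjecture is false. More precisely, let $p\equiv\pm7\pmod{16}$ be a prime, and let $n$ be an odd integer whose base-$p$ expansion has largest digit $2$ and last digit different from $2$. Then the simple group $\Omega_n(p)$ acts primitively on $X^+$ and on $X^-$ with the same derangements, the characters $\pi^+$ and $\pi^-$ are different, and neither $\pi^+-\pi^-$ nor $\pi^--\pi^+$ is a character.
\end{corollary}

\begin{proof}
We have $n\ge2p+1\ge15$. By Proposition~\ref{prop primitive}, the two actions are primitive and of the same degree. By Theorem~\ref{thm trichotomy}(b), they have the same derangements and different characters. The function $\pi^+-\pi^-$ is non-zero and vanishes at $1$, whereas a non-zero character has positive degree.
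\end{proof}

\begin{example}\label{expl}
(a) Let $p\equiv\pm7\pmod{16}$ and $n=2p^i+1$ with $i\ge1$. Then $I_1=\{0\}$ and $I_2=\{i\}$. Of the two elements $w_\eps$, only the one with $\eps_0=-1$ has determinant $1$. We call it $g$. It has order $2p^i$, and its $O$-class is the union of two classes of $G$. The characters $\pi^+$ and $\pi^-$ agree outside these two classes, and (\ref{eqn values}) gives
\begin{equation*}
  \pi^-(g)=p^i\,\pi^+(g)>0\,.
\end{equation*}
On the other class the two values are interchanged. So, even for $p=7$, the ratio of the numbers of fixed points in two primitive actions with the same degree and the same derangements is unbounded.

\smallskip
(b) For $i=1$ we compute the values. We use the notation from the proof of Proposition~\ref{prop split}(b), where now $r=3$. The Cayley transform $a\mapsto(1-a)(1+a)^{-1}$ is a bijection from the set of $a\in\calE$ with $a^*=-a$, all of which lie in $\rad(\calE)$, onto the group of isometries in $1+\rad(\calE)$. Each of the two blocks of size $p$ contributes $(p-1)/2$ to the dimension of this set, with basis $c_1^j-c_1^{-j}$, $1\le j\le(p-1)/2$. The homomorphisms between the two blocks with eigenvalue $-1$ contribute $1$. Thus $|C_O(g)|=2^3p^p$, while $|C_W(g)|=2^3p^2$. It follows that
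\begin{equation*}
  \pi^+(g)=p^{p-2}\quad\text{and}\quad\pi^-(g)=p^{p-1}\,.
\end{equation*}
In $\Omega_{15}(7)$, the element $g$ has order $14$ and fixes $16807$ frames in $X^+$ and $117649$ frames in $X^-$.
\end{example}

\begin{remark}
(a) Counterexamples that are not almost simple follow from these. Let $G$ be as in Corollary~\ref{cor main}, and let $k\ge2$. The group $G\wr S_k$ acts primitively on $(X^+)^k$ and on $(X^-)^k$. If an element has cycle products $g_1,\ldots,g_m\in G$, then it has $\pi^\epsilon(g_1)\cdots\pi^\epsilon(g_m)$ fixed points on $(X^\epsilon)^k$. So the two actions have the same derangements. Their characters have the same degree, and they differ on some element of the form $(g,1,\ldots,1)$.

\smallskip
(b) In all our examples the two point stabilizers are interchanged by an automorphism of the group. We do not know whether the conjecture also fails for two actions of different degrees, nor whether $\Omega_{15}(7)$ is the smallest counterexample.
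\end{remark}

\section{An application to number fields}\label{sec fields}

For a number field $K$ and a prime number $\ell$, let $a_K(\ell)$ be the number of prime ideals of $K$ of norm $\ell$. This is the coefficient of $\ell^{-s}$ in the Dedekind zeta function $\zeta_K(s)$. Two number fields $K$ and $L$ are Kronecker equivalent over $\QQ$ if, for all but finitely many $\ell$, the numbers $a_K(\ell)$ and $a_L(\ell)$ are both zero or both positive. We call $K$ {\em primitive} if its only subfields are $\QQ$ and $K$.

Spiga's conjecture would imply that Kronecker equivalent primitive fields with the same degree and the same Galois closure have the same zeta function. The next theorem shows that this fails by an arbitrarily large margin. We use a theorem of Zywina \cite{Zy}: for every odd $n\ge5$ and every prime $p\ge5$, the group $\Omega_n(p)$ is the Galois group of a Galois extension of $\QQ$.

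\begin{theorem}
For every integer $i\ge1$ there exist primitive number fields $K$ and $L$, with the same degree and the same Galois closure, that have the following properties.

\smallskip
{\rm (a)} The fields $K$ and $L$ are Kronecker equivalent over $\QQ$.

\smallskip
{\rm (b)} The primes $\ell$ with $a_L(\ell)=7^i\,a_K(\ell)>0$ have positive density, and so do the primes $\ell$ with $a_K(\ell)=7^i\,a_L(\ell)>0$. In particular, $\zeta_K\neq\zeta_L$.
\end{theorem}

\begin{proof}
Let $p=7$ and $n=2\cdot7^i+1$, and let $M/\QQ$ be a Galois extension with group $G=\Omega_n(7)$. Let $K$ and $L$ be the fixed fields of the stabilizers of a frame in $X^+$ and of a frame in $X^-$, respectively. By Proposition~\ref{prop primitive}, they are primitive, have the same degree, and have Galois closure $M$. If $\ell$ is unramified in $M$ and $g_\ell\in G$ is a Frobenius element at $\ell$, then
\begin{equation*}
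  a_K(\ell)=\pi^+(g_\ell)\quad\text{and}\quad a_L(\ell)=\pi^-(g_\ell)\,.
\end{equation*}
Part~(a) now follows from Theorem~\ref{thm trichotomy}(b). Part~(b) follows from Chebotarev's density theorem, applied to the two classes in Example~\ref{expl}(a).
\end{proof}

\end{document}
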